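\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,mathrsfs}

\title{\bf Gauging $\Theta$-parity and its generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ms#1{\mathscr #1}
\def\Eqn#1{Eq.\,(\ref{#1})}
\def\Z{\mathbb Z}
\def\ch{{\rm ch}}
\def\CS{{\rm CS}}
\def\Sq{{\rm Sq}}

\begin{document}

\maketitle

\begin{abstract}
  We determine which finite symmetries of the minimal supersymmetric
  standard model, rotating the fermionic co-ordinate $\theta$ by a
  phase $\rho$, can be gauged.  For an arbitrary finite group, and
  allowing gauge singlets and a universal Green--Schwarz axion, we
  find necessary and sufficient conditions for all anomalies to
  cancel, global ones included.  For the gauge group
  ${\rm S(U(3)\times U(2))}$, the Yukawa couplings then force $H_uH_d$
  to transform by $\rho^8$.  If matter charges are compatible with
  SU(5), we find $\rho^4=1$ in place of the known $\rho^{24}=1$, which
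  removes four of the five accepted $R$-symmetries.  With Majorana
  neutrinos and no axion, the largest possible group of selection
  rules is $\Z_{54}\times\Z_2$, and a faithfully acting group can at
  most reverse the sign of $\theta$.
\end{abstract}

\bigskip

Gauge invariance and supersymmetry allow couplings in the minimal
supersymmetric standard model (MSSM) that would make the proton decay
quickly, as well as a Higgs mass $\mu$ of arbitrary size.  Discrete
symmetries are the usual remedy, the best known being $R$-parity
\cite{FF}.  Extending an observation of Hall and Suzuki \cite{HS},
Byakti and Pal \cite{BP} listed the generation-independent
implementations of the inversion $\theta\to-\theta$, which they called
$\Theta$-parity.  They found four: a trivial one, lepton parity,
baryon parity and $R$-parity.  Their analysis is classical.  A
fundamental symmetry is expected to be gauged \cite{BS}, and must then
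be free of anomalies \cite{IR}.

Among ordinary symmetries, this requirement led to baryon triality
\cite{IR} and proton hexality \cite{DLT}.  Symmetries $\Z_M^R$ which
rotate $\theta$ by $e^{2\pi i/M}$ have been studied in the same way
\cite{earlyR,Lee1,Lee2,Evans,DHL}.  Lee et al.\ \cite{Lee2} showed
that $M$ divides 24 if matter charges are compatible with SU(5), and
found five viable symmetries, with $M=4,6,8,12,24$.  This list is
still in use \cite{Baer}.  The case $M=4$ has been singled out by
assuming in addition either SO(10) relations \cite{Lee1} or the
Giudice--Masiero mechanism \cite{CRSV}.  These works use necessary
conditions only, and either omit the hypercharge anomalies as model
dependent \cite{BD} or impose them in a weak form.  Complete
conditions are known for cyclic groups and various non-Abelian finite
groups taken by themselves \cite{pure,DGL}, and for the standard model
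gauge group taken by itself \cite{SMbord}.

Here we find the complete conditions for a finite group and the gauge
group together, and solve them.  The finite group may have any order,
and may be non-Abelian and generation dependent.  Two known ideas are
used.  One is to obtain global anomalies from local anomalies of a
larger connected group \cite{DGL,interplay}.  The other is that the
global form of the gauge group correlates the three instanton numbers,
as is familiar from the quantization of axion couplings
\cite{Tong,axion}.

Let $\Gamma$ be a finite group commuting with the gauge group, and let
$\theta$ stand for the left-chiral part of the fermionic co-ordinate.
An element $\gamma\in\Gamma$ acts on vector and chiral superfields by
\begin{eqnarray}
V(x,\theta) \to V(x,\rho^{-1}\theta) \,, \qquad
\Phi(x,\theta) \to M_\Phi\, \Phi(x,\rho^{-1}\theta) \,.
\label{action}
\end{eqnarray}
Here $\rho(\gamma)$ is a one-dimensional representation, or character,
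and $M_\Phi(\gamma)$ is a unitary representation on the generation
index of $\Phi=Q,U^c,D^c,L,E^c,H_u,H_d$.  The action need not be
faithful.  Gauginos transform by $\rho$, the fermion in $\Phi$ by
$\rho^{-1}M_\Phi$, and the superpotential by $\rho^2$.  We write
\begin{eqnarray}
\rho=e^{2\pi i r} \,, \qquad \det M_\Phi = e^{2\pi i[\Phi]} \,, \qquad
h=[H_u]+[H_d] \,.
\end{eqnarray}
Equations between such phases hold modulo 1, for every $\gamma$.  The
$\Theta$-parity is the case $\Gamma=\Z_2$, $r=\frac12$.

The gauge group has four possible global forms \cite{Tong}, the
quotients of ${\rm SU(3)\times SU(2)\times U(1)}$ by $\Z_{6/d}$ with
$d=1,2,3,6$.  They can be written as
\begin{eqnarray}
G_d = \big\{ (g_3,g_2,g_1)\in {\rm U(3)\times U(2)\times U(1)} :
\det g_2 = (\det g_3)^{-1} = g_1^d \big\} \,.
\end{eqnarray}
The three factors define representations $V_3$, $V_2$ and $\ell$, of
hypercharge $Y=-\frac13$, $\frac12$ and $\frac1d$.  The smallest
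electric charge of a colourless representation is $e/d$.  The group
$G_1={\rm S(U(3)\times U(2))}$ is the one which acts faithfully on the
known particles, and the one contained in SU(5).

The characteristic classes of the gauge representations $F_i$ of the
fermions can be expressed through $y=c_1(\ell)$ and
$x=c_1(V_2)=-c_1(V_3)=d\cdot y$:
\begin{eqnarray}
c_1(F_i)=n_i\,x \,, \qquad
\ch_2(F_i) = \tfrac12 k_{1i}\,x^2 - k_{2i}\,c_2(V_2)
- k_{3i}\,c_2(V_3) \,.
\end{eqnarray}
Using $\ch_2=\frac12c_1^2-c_2$, the multiplicativity of the Chern
character, and $\Lambda^2V_3=\bar V_3\otimes\det V_3$, we obtain
\begin{eqnarray}
  \begin{array}{c|cccccccc}
    \hline
 & Q & U^c & D^c & L,H_d & E^c & H_u & \mbox{gluino} & \mbox{wino} \\
F_i & V_3\otimes V_2 & \Lambda^2V_3 & \bar V_3 & \bar V_2 &
\det V_2 & V_2 & {\bf 8} & {\bf 3} \\
\hline
n_i    & 1 & -2 & 1 & -1 & 1 & 1 & 0 & 0 \\
k_{1i} & 3 &  2 & 1 &  1 & 1 & 1 & 4 & 2 \\
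k_{2i} & 3 &  0 & 0 &  1 & 0 & 1 & 0 & 4 \\
k_{3i} & 2 &  1 & 1 &  0 & 0 & 0 & 6 & 0 \\
\hline
  \end{array}
\label{table}
\end{eqnarray}
All entries vanish for the bino.  In every column,
$n_i\equiv k_{1i}$ modulo 2.

We next say precisely what anomaly cancellation means.  The full
anomaly of a Weyl fermion in a representation $R$ is the reduced
$\eta$-invariant $\alpha(R)\in\mathbb R/\Z$ of the Dirac operator on
closed spin five-manifolds $X$ carrying the gauge fields \cite{WY}.
It is additive in $R$.  If $X$ bounds a spin manifold $Z$ over which
the gauge fields extend, then, with a suitable sign convention
\cite{APS},
\begin{eqnarray}
\alpha(R) = \int_Z I(R) \pmod 1 \,, \qquad
I(R) = \big[\hat A\; \ch(R)\big]_6 \,.
\label{APS}
\end{eqnarray}
Similarly, an integral characteristic class $c$ of degree six of a
compact group has a Chern--Simons invariant $\CS(c)\in\mathbb R/\Z$.
This is additive, commutes with homomorphisms of groups, depends only
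on the integral class $c$, and equals $\int_Zc$ when $X$ bounds
\cite{ChS}.

We allow a Green--Schwarz axion with the universal coupling, i.e., the
coupling to the SU(5) instanton density
\begin{eqnarray}
\nu=\ch_2(V_3\oplus V_2)=x^2-c_2(V_2)-c_2(V_3) \,.
\end{eqnarray}
Its shift under $\Gamma$ is given by a character $\chi$, and it adds
$-\CS(c_1(\chi)\,\nu)$ to the anomaly.  A theory without the axion
corresponds to $\chi=1$.  Fields with invariant masses have no anomaly
and can be ignored.  We call $\Gamma$ {\em gaugeable} if, for some
$\chi$ and some finite set of gauge singlet chiral superfields, the
total anomaly of $G_d\times\Gamma$ vanishes on every $X$.  A {\em
cover} of $\Gamma$, meaning a finite group which maps onto it, imposes
the same selection rules on the MSSM as $\Gamma$ does.  We call
$\Gamma$ {\em admissible} if some cover is gaugeable.  If the true
symmetry group identifies elements of $\Gamma$ with gauge
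transformations or with fermion parity, our backgrounds are still
allowed ones, so the necessary conditions below continue to hold.

The calculation rests on the following fact.  Let $P$ be a product of
unitary groups, possibly with one further factor $G_1$.  Then every
closed spin five-manifold with a $P$-bundle is a boundary.  To see
this, note that $H^*(BP;\Z)$ is a polynomial ring on Chern classes.
The only term of total degree five in the Atiyah--Hirzebruch spectral
sequence for spin bordism is therefore $H_4(BP;\Z_2)$.  The second
differentials into and out of it are dual to $\Sq^2$, the incoming one
being preceded by reduction modulo 2 \cite{Teichner}, which is onto
here.  Thus it is enough that
\begin{eqnarray}
H^2(BP;\Z_2) \stackrel{\Sq^2}{\longrightarrow} H^4(BP;\Z_2)
\stackrel{\Sq^2}{\longrightarrow} H^6(BP;\Z_2)
\end{eqnarray}
be exact.  If $e_j$ is a basis of $H^2$, a basis of $H^4$ consists of
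the squares $e_j^2$, the products $e_je_l$ with $j<l$, and the second
Chern classes.  The squares span the image of the first map.  The
other elements are sent to $e_j^2e_l+e_je_l^2$ and $c_1c_2+c_3$, which
are linearly independent.  This proves exactness.  By \Eqn{APS}, any
integer linear identity among the polynomials $I(R)$ and integral
classes $c$ of such a group $P$ now implies the same identity among
the invariants $\alpha(R)$ and $\CS(c)$.

The MSSM fermions form the representation $\sum_iF_i\otimes R_i$,
where $R_i$ is the representation of $\Gamma$ given by \Eqn{action}.
Let $N_i=\dim R_i$ and $f_i=\dim F_i$.  The group $G_d\times\Gamma$
acts on the fermions and the axion through
$P=G_1\times{\rm U(1)}_\chi\times\prod_i{\rm U}(N_i)$, and in the
representation ring of $P$ we have
\begin{eqnarray}
\sum_i F_iR_i = \sum_i N_iF_i + \sum_i f_i(R_i-N_i)
+ \sum_i (F_i-f_i)(R_i-N_i) \,.
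\label{split}
\end{eqnarray}
The first sum has $I=0$, because the perturbative anomalies of the
MSSM cancel.  Hence it has $\alpha=0$.

The second sum does not involve the $G_d$ gauge fields.  Since
$I(R+\bar R)=0$ and $I(1)=0$, it is cancelled by $f_i$ singlet
superfields with fermions in $\bar R_i$, for each $i$.  Singlets
wanted for other reasons, such as the axino or right-handed neutrinos,
are compensated in the same way.  The gravitino counts as $3$ Weyl
fermions of charge $\rho$ in the cubic term of $I$, and as $-21$ in
the gravitational term.  It is cancelled by 29 singlet fermions of
charge $\rho$ and four of charge $\rho^{-2}$, since $29-4\cdot8=-3$
and $29-4\cdot2=21$.

The third sum and the axion remain.  Call their joint anomaly
$\alpha_{\rm mix}$.  It vanishes when the $G_d$ gauge field is
trivial, whereas all other contributions are independent of that
field.  So $\Gamma$ is gaugeable with a given $\chi$ if and only if
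$\alpha_{\rm mix}$ vanishes identically.  Define the characters
\begin{eqnarray}
\lambda_1=\chi^{-2}\prod_i(\det R_i)^{k_{1i}} \,, \qquad
\lambda_j=\chi^{-1}\prod_i(\det R_i)^{k_{ji}} \quad (j=2,3) \,,
\end{eqnarray}
and put $z_j=c_1(\lambda_j)$.  Both factors in the last sum of
\Eqn{split} have rank zero, so that $\hat A$ can be replaced by 1.
The polynomial belonging to $\alpha_{\rm mix}$ is then
\begin{eqnarray}
I_{\rm mix} = \tfrac12x^2z_1 - c_2(V_2)z_2 - c_2(V_3)z_3
+ x\sum_i n_i\,\ch_2(R_i) \,.
\label{Imix}
\end{eqnarray}
We separate its non-integral part by means of two identities:
\begin{eqnarray}
I_{\rm mix} &=& I\big((\det V_2-1)(\lambda_1-1)\big)
- c_2(V_2)z_2 - c_2(V_3)z_3 \nonumber\\
&& {} + x\Big(\sum_i n_i\,\ch_2(R_i)-\tfrac12z_1^2\Big) \,,
\label{id1}\\
I\big((\ell^d-1)(\lambda_1-1)\big) &=&
I\big((\ell-1)(\lambda_1^{d^2}-1)\big) + \tfrac12(d-d^4)\,yz_1^2 \,.
\label{id2}
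\end{eqnarray}
Both follow from $I((\xi-1)(\xi'-1))=\frac12cc'(c+c')$, for line
bundles $\xi,\xi'$ with first Chern classes $c,c'$.  The last bracket
in \Eqn{id1} is an integral class of $P$, because
$z_1^2\equiv\sum_ik_{1i}c_1(R_i)^2\equiv\sum_in_ic_1(R_i)^2$ modulo 2.
We apply the fact proved above to \Eqn{id1} with the group $P$, and to
\Eqn{id2} with the group ${\rm U(1)\times U(1)}$.  As
$\det V_2=\ell^d$, this gives the exact formula
\begin{eqnarray}
\alpha_{\rm mix} &=& \alpha\big((\ell-1)(\lambda_1^{d^2}-1)\big)
+ \CS\big( yT - c_2(V_2)z_2 - c_2(V_3)z_3 \big) \,,
\label{exact}\\
T &=& d\sum_i n_i\,\ch_2(R_i) - \tfrac12 d^4z_1^2 \,.
\label{T}
\end{eqnarray}
The class $T$ is formed as an integral class of the unitary groups,
and then pulled back to $H^4(B\Gamma;\Z)$.

We can now find when \Eqn{exact} vanishes.  Take $X=S^1\times M^4$,
with holonomy $\gamma$ on the circle and the $G_d$ gauge field on
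$M^4$.  As a $P$-background this extends over a disc times $M^4$, and
\Eqn{Imix} gives, up to orientation,
\begin{eqnarray}
e^{2\pi i\alpha_{\rm mix}} = \lambda_1(\gamma)^{\frac12\int x^2}\,
\lambda_2(\gamma)^{-\int c_2(V_2)}\,
\lambda_3(\gamma)^{-\int c_2(V_3)} \,.
\end{eqnarray}
The SU(2) and SU(3) instantons on $S^4$ require
$\lambda_2=\lambda_3=1$.  These are the familiar determinant
conditions \cite{Araki}.  Next take $M^4=S^2\times S^2$, give $\ell$
unit flux on each sphere, and set $V_2=\ell^d\oplus1$,
$V_3=\ell^{-d}\oplus1\oplus1$.  Both second Chern classes vanish and
$\frac12\int x^2=d^2$, so we need $\lambda_1^{d^2}=1$.

With these three conditions, \Eqn{exact} reduces to $\CS(yT)$.  Take
$X=S^2\times M^3$, with unit flux of $\ell$ on the sphere and a
$\Gamma$-bundle on $M^3$.  The result is the value of $T$ on the class
of $M^3$, under the isomorphism
$H^4(B\Gamma;\Z)\cong{\rm Hom}(H_3(B\Gamma;\Z),\mathbb R/\Z)$.  Every
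class in $H_3$ is represented by a closed oriented three-manifold, and
all of these are spin.  So $T$ must vanish.  Conversely, the four
conditions make each term of \Eqn{exact} vanish.  We have proved that
{\em $\Gamma$ is gaugeable with axion character $\chi$ if and only if}
\begin{eqnarray}
\lambda_1^{d^2}=\lambda_2=\lambda_3=1 \,, \qquad
T=0 \ \mbox{ in } H^4(B\Gamma;\Z) \,.
\label{criterion}
\end{eqnarray}

A non-trivial character stays non-trivial on every cover.  The class
$T$, however, can always be removed by symmetry extension \cite{ext},
and we recall the argument.  With $m=|\Gamma|$ we have $mT=0$, so $T$
is the Bockstein image of some $\tau\in H^3(\Gamma;\Z_m)$.  Embed
$\Z_m$ in the module $C$ of all functions $\Gamma\to\Z_m$, and let
$C'=C/\Z_m$.  Since $C$ has no cohomology in positive degree, $\tau$
is the image of some $\beta\in H^2(\Gamma;C')$ under the connecting
homomorphism.  On the finite extension of $\Gamma$ by $C'$ defined by
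$\beta$, the class $\beta$ pulls back to zero, and hence so do $\tau$
and $T$.

Admissibility thus depends on the characters alone.  Write
$\prod_i(\det R_i)^{k_{ji}}=e^{2\pi ia_j}$.  From \Eqn{table},
\begin{eqnarray}
a_1 &=& 3[Q]+2[U^c]+[D^c]+[L]+[E^c]+h-20r \,, \nonumber\\
a_2 &=& 3[Q]+[L]+h-10r \,, \\
a_3 &=& 2[Q]+[U^c]+[D^c]-6r \,. \nonumber
\end{eqnarray}
The condition $\lambda_3=1$ fixes $\chi=e^{2\pi ia_3}$, and the other
two become $a_2-a_3=0$ and $d^2(a_1-2a_3)=0$.  Therefore {\em $\Gamma$
is admissible if and only if}
\begin{eqnarray}
h-4r+[Q]+[L]-[U^c]-[D^c] &=& 0 \,,
\label{A}\\
d^2\Big( h-8r+[L]+[E^c]-[Q]-[D^c] \Big) &=& 0 \,,
\label{B}
\end{eqnarray}
{\em and it is admissible without an axion if and only if $a_3=0$ as
well.}

Let us turn to the consequences, beginning with symmetries that
preserve the Yukawa couplings
\begin{eqnarray}
\ms W_Y = y_uU^cQH_u + y_dD^cQH_d + y_eE^cLH_d \,.
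\label{WY}
\end{eqnarray}
The matrices $y_d$ and $y_e$ are invertible.  Taking determinants of
their invariance conditions, we find
$[Q]+[D^c]=6r-3[H_d]=[L]+[E^c]$.  Then \Eqn{B} reads
\begin{eqnarray}
d^2(h-8r)=0 \,.
\label{eight}
\end{eqnarray}
{\em For $d=1$, the product $H_uH_d$ transforms by $\rho^8$, so the
$\mu$-term is allowed precisely when $\rho^6=1$.}  In particular, no
ordinary symmetry and no $\Theta$-parity can forbid it.  The
corresponding statement in Ref.\,\cite{Lee2} assumes SU(5) relations
among the matter charges, which we have not used.  The three minimal
hexalities of Ref.\,\cite{DHL} have $\rho^6=1$ and forbid the
$\mu$-term, so none of them is admissible for $d=1$.

Now suppose instead that matter transforms in a way compatible with
SU(5), so that $[Q]=[U^c]=[E^c]$ and $[D^c]=[L]$.  No assumption on
the couplings is needed.  Equations (\ref{A}) and (\ref{B}) are then
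equivalent to
\begin{eqnarray}
h=4r \,, \qquad \rho^{4d^2}=1 \,.
\label{four}
\end{eqnarray}
{\em For $d=1$, the order of the rotation of $\theta$ divides four,
and $H_uH_d$ is neutral.}  The neutrality is the Giudice--Masiero
condition, which was an assumption in Ref.\,\cite{CRSV}.  The order
$4d^2$ is attained for each $d$: take $r=1/(4d^2)$, neutral matter
superfields, and $[H_u]=[H_d]=2r$.  The five symmetries of
Ref.\,\cite{Lee2} all have $r=1/M$ and $h=4r$, so \Eqn{four} decides
each case:
\begin{eqnarray}
  \begin{array}{c|ccccc}
    \hline
\mbox{Symmetry} & \Z_4^R & \Z_6^R & \Z_8^R & \Z_{12}^R & \Z_{24}^R \\
\hline
\mbox{Admissible for } d= & 1,2,3,6 & 3,6 & 2,6 & 3,6 & 6 \\
\hline
  \end{array}
\label{five}
\end{eqnarray}
The second entry is also the symmetry of Ref.\,\cite{Evans}.  If all
representations of the gauge group occur in the spectrum, as is
expected in quantum gravity \cite{BS}, the last four symmetries imply
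colourless particles of fractional charge.  For $\Z_{24}^R$ the charge
$e/6$ must occur.

The origin of the improvement is easy to locate.  In terms of the
coefficients $A_j^R$ of Ref.\,\cite{Lee2},
\begin{eqnarray}
a_1-2a_3 = \frac1M\Big( \tfrac53A_1^R+A_2^R-\tfrac83A_3^R \Big) \,.
\end{eqnarray}
This combination is well known for continuous symmetries \cite{Nir}.
Reducing the three coefficients modulo $M$ or $M/2$ separately, as is
done in Ref.\,\cite{Lee2}, retains only $6(a_1-2a_3)=0$.  The
background on $S^2\times S^2$ shows that for $d=1$ the factor 6 is
absent.

We now give the full classification for $d=1$, without SU(5)
relations.  Let $\Gamma$ preserve \Eqn{WY} and a neutrino coupling
$y_\nu$, of either Dirac or Majorana type.  We assume the observed
pattern: the charged fermions are massive, the masses in each sector
are non-degenerate, and no entry of the quark or lepton mixing matrix
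vanishes.  Generation independence then follows by a standard argument
\cite{LNS}.  The matrix $M_Q$ commutes with both $y_u^\dagger y_u$ and
$y_d^\dagger y_d$, so it is diagonal in both eigenbases.  Every vector
of one basis overlaps every vector of the other, so $M_Q$ is a
multiple of the identity.  The same holds for $M_L$, using $y_e$ and
$y_\nu$, and then for $M_{U^c}$, $M_{D^c}$, $M_{E^c}$ because the
Yukawa matrices are invertible.

Write $M_\Phi=e^{2\pi iq_\Phi}$.  Hypercharge rotations do not affect
the $a_j$, and exactly one of them sets $q_Q=0$.  The Yukawa couplings
then give
\begin{eqnarray}
q_{U^c}=2r-q_{H_u} \,, \quad q_{D^c}=2r-q_{H_d} \,, \quad
q_{E^c}=2r-q_L-q_{H_d} \,.
\end{eqnarray}
With $h=8r$, \Eqn{A} becomes $3q_L+16r=0$.  Its solutions are $r=3t$,
$q_L=-16t$, where $t=-q_L-5r$ is uniquely determined.  Defining
$\epsilon=q_{H_u}-19t$, we arrive at the following list:
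\begin{eqnarray}
  \begin{array}{cccccccc}
    \hline
\theta & Q & U^c & D^c & L & E^c & H_u & H_d \\
\hline
3t & 0 & -13t-\epsilon & t+\epsilon & -16t & 17t+\epsilon &
19t+\epsilon & 5t-\epsilon \\
\hline
  \end{array}
\label{list}
\end{eqnarray}
For these charges $a_2=a_3=-54t$ and $a_1=-108t$.  Thus {\em $\Gamma$
is admissible if and only if it acts, up to hypercharge, through the
torus of pairs $(t,\epsilon)$ in \Eqn{list}.  No axion is needed if
and only if $54t=0$.}

A term in the superpotential is allowed when its charge minus $2r$
vanishes.  For the terms of interest this difference is
\begin{eqnarray}
  \begin{array}{c|c||c|c}
    \hline
H_uH_d & 18t & U^cD^cD^c & \epsilon-17t \\
LH_u & \epsilon-3t & QQQL & -22t \\
LLE^c & \epsilon-21t & U^cU^cD^cE^c & -14t \\
LQD^c & \epsilon-21t & LH_uLH_u & 2\epsilon \\
\hline
  \end{array}
\label{operators}
\end{eqnarray}
The familiar symmetries are points of the torus.  The trivial
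$\Theta$-parity, which is fermion parity, is $(\frac12,\frac12)$.  The
$R$-parity is $(\frac12,0)$, matter parity is $(0,\frac12)$, baryon
triality is $(\frac13,0)$, and proton hexality is $(\frac13,\frac12)$.
The point $(\frac34,0)$, multiplied by $i^{6Y}$, is the usual
generator of $\Z_4^R$.  The lepton and baryon parities of
Ref.\,\cite{BP} violate \Eqn{A}, in agreement with Ref.\,\cite{IR}.
If the $\mu$-term is kept, as in Ref.\,\cite{BP}, the complete answer
is $18t=0$ with $\epsilon$ arbitrary.

Let us now require Majorana neutrino masses.  The operator $LH_uLH_u$
is allowed when $2\epsilon=0$.  The see-saw mechanism gives the same
condition, since the coupling $LN^cH_u$ fixes $q_{N^c}=3t-\epsilon$.
Compatibility with SU(5) would require the hypercharge invariant
combination $q_{U^c}+q_{E^c}-2q_Q=4t$ to vanish.  This leaves only the
group generated by $\Z_4^R$ and fermion parity, so the uniqueness of
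$\Z_4^R$ needs neither SO(10) nor the Giudice--Masiero mechanism.  If
we ask instead that there be no axion, {\em the admissible groups are
those which act through}
\begin{eqnarray}
\Z_{54}\times\Z_2 = \{ (t,\epsilon) : 54t=2\epsilon=0 \} \,.
\label{max}
\end{eqnarray}
An element of this group forbids the $\mu$-term when $18t\neq0$, i.e.,
when $t$ has order 27 or 54.  Its square then generates the same group
$\Z_{27}^R$ as $(\frac1{27},0)$, with the charges
\begin{eqnarray}
(\theta;\,Q,U^c,D^c,L,E^c,H_u,H_d) = (3;\,0,14,1,11,17,19,5)
\pmod{27} \,.
\label{27}
\end{eqnarray}
So this is the unique minimal subgroup of \Eqn{max} that forbids the
$\mu$-term.  It forbids every term in \Eqn{operators} except the
neutrino mass operator.

It remains to decide which groups can be gauged without an axion and
without passing to a cover.  We say that $\Gamma$ acts faithfully if
only its identity acts as a gauge transformation on $\theta$ and the
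MSSM superfields.  Setting $q_Q=0$ is an automorphism of
$G_1\times\Gamma$, so such a group can be taken to be a subgroup of
the torus.  Let $u$ and $v$ be the first Chern classes of the
characters $e^{2\pi it}$ and $e^{2\pi i\epsilon}$.  Subtracting $3t$
from \Eqn{list} to get the fermion charges, we find on the torus
\begin{eqnarray}
2\sum_in_i\,\ch_2(R_i) &=& 3\big[ 9u^2-2(16u+v)^2+(2u-v)^2
-361u^2+(14u+v)^2 \big] \nonumber\\
&& {} +(16u+v)^2-(2u-v)^2 \nonumber\\
&=& -1740u^2-84uv \,.
\end{eqnarray}
For $\chi=1$ we have $z_1=-108u$, so \Eqn{T} gives $T=-6702u^2-42uv$.
On a subgroup with $54t=0$ we have $54u=0$, and hence
\begin{eqnarray}
T=-6u(u+7v) \,.
\label{Tuv}
\end{eqnarray}

Let $\Gamma$ be a subgroup of \Eqn{max}.  If $6t=0$ throughout
$\Gamma$, then $6u=0$ and $T$ vanishes.  Otherwise some $t$ has order
divisible by 9, and $\Gamma$ contains the $\Z_9$ generated by
$(\frac19,0)$.  There $v=0$ and $u^2$ generates $H^4(B\Z_9;\Z)=\Z_9$,
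so $T\neq0$.  Therefore, {\em with Majorana neutrinos and no axion,
the faithfully acting gaugeable groups are exactly the subgroups of
the $\Z_6\times\Z_2$ generated by proton hexality and fermion parity.
All of them have $\rho=\pm1$.}  Under these hypotheses,
$\Theta$-parity is the only non-trivial rotation of $\theta$ that can
be gauged.

Neither faithfulness nor the Majorana mass can be dropped from this
statement.  On the cyclic cover of \Eqn{27} of order $27N$, the class
$T$ is $-6N^2$ times a generator of $\Z_{27N}$, and vanishes exactly
when 9 divides $N$.  Every cover contains a cyclic one, so the
smallest gaugeable cover is $\Z_{243}$.  For Dirac neutrinos, the
point $(\frac1{27},\frac5{27})$ generates a faithfully acting group of
order 27 with $T=-216u^2=0$.  It is gaugeable as it stands, and
forbids all the terms in \Eqn{operators}.

We end with the limits of these results.  We have assumed that charged
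fields beyond the MSSM have $\Gamma$-invariant masses.  Additional
complete SU(5) multiplets, on which $\Gamma$ acts uniformly,
contribute in the ratio $a_1:a_2:a_3=2:1:1$ and leave
Eqs.\,(\ref{A})--(\ref{five}) unchanged.  Split multiplets that become
massive only after $\Gamma$ is broken, and axions with non-universal
couplings, can evade our conditions, as they evade the earlier ones
\cite{DM}.  We have not included topological sectors other than the
gauging of a cover and the choice of $d$.  Unlike the no-go theorems
for four-dimensional grand unification \cite{nogo}, our argument
assumes no mechanism for breaking a unified group.  Finally, our
sufficiency statements concern anomaly cancellation on spin manifolds.
We have not constructed a sector that breaks supersymmetry and gives
masses to the singlets.

\end{document}
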